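\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title[Fractional triangle decompositions of random graphs]{A short proof that random graphs have fractional triangle decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that $G(n,p)$ has a fractional triangle decomposition with high probability when $p\geq 40\sqrt{\log n/n}$. This contains the theorem of Mahabaduge and Simkin, who required $p\geq n^{-4/11+\varepsilon}$, and reaches the optimal order of magnitude, first obtained by Tran. A separate argument lowers the constant to $\sqrt{3/2}+\varepsilon$, as Mahabaduge and Simkin conjectured.

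The proof is a double count in the dual linear program. The only results it quotes are Farkas' lemma and Bernstein's inequality.
\end{abstract}

\maketitle

\section{Introduction}

The problem of partitioning the edges of a graph into triangles goes back to Kirkman \cite{Kirkman}, who solved it for complete graphs. In a random graph such a partition is usually ruled out by vertices of odd degree, but this obstruction disappears in the linear relaxation. A \textit{fractional triangle decomposition (FTD)} of a graph assigns nonnegative weights to its triangles so that the weights of the triangles on any one edge add up to $1$. Yuster \cite{Yuster} asked for which $p$ the random graph $G(n,p)$ has an FTD w.h.p.\footnote{\textit{With high probability}, that is, with probability $1-o(1)$ as $n\to\infty$.}

Delcourt, Kelly, and Postle \cite{DKP} showed by refined absorption that $p\geq n^{-1/3+\varepsilon}$ is enough, for any fixed $\varepsilon>0$. Mahabaduge and Simkin \cite[Theorem 1.1]{MS} extended this to $p\geq n^{-4/11+\varepsilon}$. They correct a uniform weighting repeatedly with wheel-shaped gadgets, and prove convergence using several dozen subgraph counts whose hypotheses are partly checked by computer. Two later papers go further, and also treat cliques in hypergraphs. Joos and Smith \cite{JS} reached $p\geq n^{-1/2+\varepsilon}$ with another iterative algorithm, analyzed through concentration of the numbers of long paths of cliques. Tran \cite{Tran} reached $p\geq C\sqrt{\log n/n}$ by matrix scaling, combining a spectral gap with stability and concentration estimates for the solution of a nonlinear system.

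Our purpose is to give a much simpler proof for triangles. We prove the following statement, which contains the theorem of Mahabaduge and Simkin.

\begin{theorem}\label{thm:main}
If $p\geq 40\sqrt{\log n/n}$, then w.h.p.\ $G(n,p)$ has a fractional triangle decomposition.
\end{theorem}

The saving comes from never constructing the decomposition. We pass to the dual linear program and estimate a single sum in two ways. There is no iteration and no eigenvalue estimate, and the two properties of $G(n,p)$ that we need follow from Bernstein's inequality and a union bound.

Several ingredients have precedents. Duality was applied to fractional perfect matchings in random hypergraphs by Krivelevich \cite{Krivelevich} and by Devlin and Kahn \cite{DK}. For FTDs of dense graphs it underlies Delcourt and Postle's proof of the Nash-Williams conjecture \cite{DP}, in which positive and negative dual weights are compared by discharging; see also Hou, Hu, and Wang \cite{HHW}. Splitting a quadratic form on edges into forms on vertex neighborhoods is Garland's method \cite{Garland}. Integration over level sets is familiar from proofs of Cheeger's inequality, and testing a random quadratic form only on $\{-1,0,1\}$-vectors appears in work of Bilu and Linial \cite{BL}. The step that we believe to be new is to link these ideas through an inequality for three real numbers (Claim~\ref{clm:three}).

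An edge that lies in no triangle prevents an FTD, and such edges disappear from $G(n,p)$ at $p\sim\sqrt{3\log n/(2n)}$. Mahabaduge and Simkin \cite[Conjecture 1.2]{MS} conjectured that FTDs appear at the same point. With about a page of extra work our method confirms this. As far as we know, the conjecture was open.

\begin{theorem}\label{thm:sharp}
Fix $\varepsilon>0$. If $p\geq(1+\varepsilon)\sqrt{3\log n/(2n)}$, then w.h.p.\ $G(n,p)$ has a fractional triangle decomposition.
\end{theorem}

Sections~\ref{sec:notation} and~\ref{sec:overview} contain notation and an outline, and Section~\ref{sec:concentration} states Bernstein's inequality. The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:properties} and~\ref{sec:proof}: the first verifies two properties of $G(n,p)$, and the second shows that they force an FTD. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp} and is not needed for Theorem~\ref{thm:main}. We close with some remarks in Section~\ref{sec:conclusion}.

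\section{Notation}\label{sec:notation}

Logarithms are natural, and $D\coloneqq np^2$ throughout. In statements about $G(n,p)$ we take $n$ to be large. For $a\in\R$ let $a^+=\max\{a,0\}$ and $a^-=\max\{-a,0\}$.

Let $G=(V,E)$ be a graph. We denote the neighborhood of a vertex $v$ by $N(v)$, and the number of triangles containing an edge $e$ by $\codeg(e)$. A \textit{signing at $v$} is a function $z:N(v)\to\{-1,0,1\}$. We write $\norm z$ for the size of its support, and set
\[
Q_v(z)\coloneqq\sum_{uw\in E(G[N(v)])}z(u)z(w).
\]
This sum has one term for each triangle containing $v$.

\section{Proof overview}\label{sec:overview}

By duality, we must show that an edge weighting $y$ with nonnegative sum on every triangle has nonnegative total. Define
\[
\kappa(a,b)\coloneqq\sgn(ab)\min\{|a|,|b|\},
\]
and let $S$ be the sum of $\kappa(y(e),y(f))$ over all unordered pairs of distinct edges $e,f$ that lie in a common triangle.

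\subsection*{Step 1: Grouping by triangles}
Within a triangle, negative weight must be offset by positive weight, which produces pairs of opposite sign. If all codegrees are close to $D$ and the total of $y$ is negative, this forces $S$ below roughly $-\frac14D\sum_e|y(e)|$.

\subsection*{Step 2: Grouping by vertices}
In $G(n,p)$ the edges inside $N(v)$ are random, so they cannot strongly favor pairs of opposite sign, however signs are placed on $N(v)$. This gives $S\geq-\frac2{15}D\sum_e|y(e)|$, contradicting Step 1.

\subsection*{Why this choice of $\kappa$?}
With the product $ab$ in place of $\kappa$ we would obtain bounds involving $\sum_e y(e)^2$, whereas the dual program concerns $\sum_e y(e)$. The function $\kappa$ scales linearly. It is also an integral of products of signs, so Step 2 involves only finitely many test functions.

\section{Measure concentration}\label{sec:concentration}

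Our one probabilistic tool is Bernstein's inequality.

\begin{theorem}[{see \cite[Chapter 2]{BLM}}]\label{thm:bernstein}
Let $X$ be a finite sum of independent random variables $X_i$ with $|X_i-\E X_i|\leq1$, and suppose that $\Var X\leq m$. Then for all $t>0$,
\[
\Pr[|X-\E X|\geq t]\leq2\exp\left(-\frac{t^2}{2m+2t/3}\right).
\]
\end{theorem}

In particular, taking $t=m/16$,
\begin{equation}\label{eq:bernstein}
\Pr[|X-\E X|\geq m/16]\leq2e^{-m/600}.
\end{equation}

\section{Combinatorial properties of $G(n,p)$}\label{sec:properties}

\begin{claim}\label{clm:properties}
If $D\geq1600\log n$, then w.h.p.\ $G\sim G(n,p)$ has the following properties.
\begin{enumerate}[label=\textup{\textbf{G\arabic*}}]
\item\label{G1} Every edge $e$ satisfies $|\codeg(e)-D|\leq D/15$.
\item\label{G2} Every signing $z$ at every vertex $v$ satisfies $Q_v(z)\geq-D\norm z/15$.
\end{enumerate}
\end{claim}

\begin{proof}
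Note that $e^{-D/600}\leq n^{-8/3}$. The number of common neighbors of two given vertices is binomial, with mean $D-2p^2$ and variance at most $D$. So \eqref{eq:bernstein} with $m=D$ and a union bound over pairs of vertices give \ref{G1}. In the same way, \eqref{eq:bernstein} with $m=np\geq D$ shows that w.h.p.\ all degrees are at most $2np$.

For \ref{G2}, fix $v$ and condition on a value of $N(v)$ of size at most $2np$. The pairs inside $N(v)$ are still edges independently with probability $p$. For a fixed signing $z$ with $\norm z=s\geq1$, we have $s\leq2np$ and
\[
\E Q_v(z)=\frac p2\bigg(\Big(\sum_uz(u)\Big)^2-s\bigg)\geq-\frac s2,
\qquad
\Var Q_v(z)\leq\frac{ps^2}2\leq sD.
\]
Since $1/2+D/16\leq D/15$, applying \eqref{eq:bernstein} with $m=sD$ gives
\begin{equation}\label{eq:one signing}
\Pr[Q_v(z)<-sD/15]\leq2e^{-sD/600}.
\end{equation}
There are at most $(2n)^s$ signings at $v$ with $\norm z=s$. Hence the probability that \ref{G2} fails at some vertex of degree at most $2np$ is at most $n\sum_{s\geq1}(2n)^s\cdot2n^{-8s/3}=o(1)$.
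\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first record the inequality that will be applied to each triangle. Recall that $\kappa(a,b)=\sgn(ab)\min\{|a|,|b|\}$.

\begin{claim}\label{clm:three}
If $a,b,c\in\R$ and $a+b+c\geq0$, then
\[
\kappa(a,b)+\kappa(a,c)+\kappa(b,c)\leq(a^++b^++c^+)-\tfrac32(a^-+b^-+c^-).
\]
\end{claim}

\begin{proof}
Assume that $a\geq b\geq c$, and call the left-hand side $L$.

\textit{Case 1: $c\geq0$.} Then $L=b+2c\leq a+b+c$.

\textit{Case 2: $b\geq0>c$.} Here $a+b\geq|c|$, so $\min\{a,|c|\}+\min\{b,|c|\}\geq|c|$ and $a\geq|c|/2$. Therefore $L\leq b-|c|\leq a+b-\frac32|c|$.

\textit{Case 3: $b<0$.} Here $a\geq|b|+|c|$ and $|b|\leq|c|$. Therefore
\[
L=-|b|-|c|+|b|\leq-\tfrac12(|b|+|c|)\leq a-\tfrac32(|b|+|c|).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $d,\Delta,\lambda>0$ satisfy $\Delta+4\lambda\leq\frac32d$. Let $G=(V,E)$ be a graph in which $d\leq\codeg(e)\leq\Delta$ for every edge $e$, and $Q_v(z)\geq-\lambda\norm z$ for every signing $z$ at every vertex $v$. Then $G$ has an FTD.
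\end{lemma}

\begin{proof}
Farkas' lemma \cite[Chapter 7]{Schrijver} states that a real linear system $Ax=b$ has a solution $x\geq0$ if and only if $b^{\mathsf T}y\geq0$ whenever $A^{\mathsf T}y\geq0$. We apply it to the edge--triangle incidence matrix of $G$ and the all-ones vector. So let $y:E\to\R$ have nonnegative sum on every triangle, and put
\[
Y_+\coloneqq\sum_{e\in E}y(e)^+,\qquad Y_-\coloneqq\sum_{e\in E}y(e)^-.
\]
We must show that $Y_+\geq Y_-$. Let
\[
S\coloneqq\sum_{v\in V}\ \sum_{uw\in E(G[N(v)])}\kappa\big(y(vu),y(vw)\big).
\]
Each triangle contributes three terms to $S$, one for each pair of its edges. Summing Claim~\ref{clm:three} over all triangles therefore gives
\begin{equation}\label{eq:upper}
S\leq\sum_{e\in E}\codeg(e)\Big(y(e)^+-\tfrac32y(e)^-\Big)\leq\Delta Y_+-\tfrac32dY_-.
\end{equation}

For $t>0$ define a signing $z_{v,t}$ at $v$ by setting $z_{v,t}(u)=\sgn y(vu)$ if $|y(vu)|>t$, and $z_{v,t}(u)=0$ otherwise. Then
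\[
\int_0^\infty z_{v,t}(u)z_{v,t}(w)\,dt=\kappa\big(y(vu),y(vw)\big)
\qquad\text{and}\qquad
\int_0^\infty\norm{z_{v,t}}\,dt=\sum_{u\in N(v)}|y(vu)|.
\]
Consequently
\begin{equation}\label{eq:lower}
S=\sum_{v\in V}\int_0^\infty Q_v(z_{v,t})\,dt\geq-\lambda\sum_{v\in V}\sum_{u\in N(v)}|y(vu)|=-2\lambda(Y_++Y_-).
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower}, we obtain
\[
(\Delta+2\lambda)Y_+\geq\big(\tfrac32d-2\lambda\big)Y_-\geq(\Delta+2\lambda)Y_-,
\]
and so $Y_+\geq Y_-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $D\geq1600\log n$, so by Claim~\ref{clm:properties} w.h.p.\ \ref{G1} and \ref{G2} hold. Apply Lemma~\ref{lem:criterion} with $d=14D/15$, $\Delta=16D/15$, and $\lambda=D/15$, noting that $\Delta+4\lambda=20D/15<21D/15=\frac32d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Let $G\sim G(n,p)$. By Theorem~\ref{thm:main} we may assume that $\frac32(1+\varepsilon)^2\log n\leq D\leq1600\log n$. In this range some edges may violate \ref{G1}; call them \textit{irregular}. As is usual near a sharp threshold, we cover these exceptional edges first. We then apply Lemma~\ref{lem:criterion} to the rest of the graph.

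Say that an edge $f$ is \textit{near} an edge $e$ if there are triangles $T\supseteq e$ and $T'\supseteq f$ that are equal or share an edge. Set $k=1200$ and $K=2k^2$.

\begin{claim}\label{clm:sharp}
W.h.p.\ $G$ satisfies \ref{G2} and the following.
\begin{enumerate}[label=\textup{\textbf{G\arabic*}},start=3]
\item\label{G3} Every edge lies in more than $3K$ triangles.
\item\label{G4} For every edge $e$, at most $K$ irregular edges are near $e$.
\end{enumerate}
\end{claim}

\begin{proof}
By Theorem~\ref{thm:bernstein}, w.h.p.\ all degrees are $(1\pm n^{-0.1})np$.

For \ref{G2} we condition on $N(v)$ as in Claim~\ref{clm:properties} and refine the union bound over signings with $\norm z=s$. If $s\geq1/p$, there are at most $(4enp/s)^s\leq(4eD)^s$ of them. By \eqref{eq:one signing}, these values of $s$ contribute at most $\sum_{s\geq1/p}2(4eDe^{-D/600})^s=o(1/n)$. If $s<1/p$, the support of a violating signing spans at least $m=\lceil sD/15\rceil$ edges. For a given support this has probability at most $(es^2p/m)^m\leq(15e/D)^{sD/15}\leq n^{-3s}$, since $D\geq\log n$. These values of $s$ contribute at most $\sum_{s\geq1}(2n)^sn^{-3s}=o(1/n)$. Summing over $v$ proves \ref{G2}.

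The expected number of edges violating \ref{G3} is at most
\[
n^2p\sum_{j=0}^{3K}D^j(1-p^2)^{n-2-j}\leq n^{3/2+o(1)}e^{-D}=o(1).
\]

Suppose that the degrees are as above and that \ref{G4} fails at $e$. As $K>\binom{2k}2$, we can greedily choose irregular edges $a_1b_1,\ldots,a_kb_k$ near $e$ such that each $b_i$ lies on none of the earlier ones. For each $i$ take two triangles witnessing that $a_ib_i$ is near $e$. Let $U$ be the set of all vertices of these triangles, so that $r\coloneqq|U|\leq2k+2$, and write $N'(u)=N(u)\setminus U$. Then, for a suitable ordering $u_1,\ldots,u_r$ of $U$:
\begin{enumerate}[label=(\alph*)]
\item\label{inside} $u_1u_2$ is an edge, and each $u_j$ with $j\geq3$ has two neighbors among $u_1,\ldots,u_{j-1}$;
\item\label{outside} for each $i$ we have $|N'(a_i)|=(1\pm2n^{-0.1})np$, and $|N'(a_i)\cap N'(b_i)|$ differs from $D$ by more than $D/15-r$.
\end{enumerate}

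Now fix $r$, the vertices $u_j$, and the pairs $a_ib_i$ among them in advance. For each $r$ there are $O(n^r)$ choices. Events \ref{inside} and \ref{outside} depend on disjoint sets of pairs, so they are independent, and \ref{inside} has probability $O(p^{2r-3})$. For \ref{outside}, reveal $N'(a_1),N'(b_1),N'(a_2),N'(b_2),\ldots$ in order, skipping repetitions. Each $N'(b_i)$ is independent of the sets before it. Given those sets, if $N'(a_i)$ has the required size then $|N'(a_i)\cap N'(b_i)|$ is binomial with mean $(1+o(1))D$. By \eqref{eq:bernstein} with $m=1.01D$, it deviates as in \ref{outside} with probability at most $2n^{-1/600}$. Hence \ref{outside} has probability $O(n^{-k/600})=O(n^{-2})$. Since $n^rp^{2r-3}=n^2pD^{r-2}=n^{3/2+o(1)}$, a union bound proves \ref{G4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Assume that \ref{G2}--\ref{G4} hold. Go through the irregular edges one at a time. If the current edge is not yet covered, select for it a triangle that contains it and has no covered edge, and declare the three edges of this triangle covered. At every stage,
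\begin{equation}\label{eq:few lost}
\text{each uncovered edge $e$ lies in at most $3K$ triangles that have a covered edge.}
\end{equation}
Indeed, if the triangle selected for $f$ shares an edge with a triangle containing $e$, then $f$ is near $e$. By \ref{G4} there are at most $K$ such selected triangles, and each of their edges lies in at most one triangle with $e$. By \eqref{eq:few lost} and \ref{G3}, a selection is always possible.

Let $H$ consist of the edges that are uncovered at the end. None of them is irregular, so by \eqref{eq:few lost} each lies in at least $d\coloneqq14D/15-3K$ and at most $\Delta\coloneqq16D/15$ triangles of $H$. Let $z$ be a signing at $v$ in $H$, extended by zero to a signing in $G$. Applying \eqref{eq:few lost} to the edges $vu$ with $z(u)\neq0$ shows that the values of $Q_v(z)$ in $G$ and in $H$ differ by at most $3K\norm z$. By \ref{G2}, in $H$ we therefore have $Q_v(z)\geq-\lambda\norm z$ with $\lambda\coloneqq D/15+3K$. Finally, $\frac32d-\Delta-4\lambda=D/15-O(1)>0$. Thus Lemma~\ref{lem:criterion} provides an FTD of $H$, and giving weight $1$ to each selected triangle extends it to an FTD of $G$.
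\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Dense graphs}
Lemma~\ref{lem:criterion} is not specific to random graphs. Suppose that $G$ has $n$ vertices and minimum degree at least $0.9n$. For a signing $z$ at $v$, the difference $(\sum_uz(u))^2-2Q_v(z)$ is the sum of $z(u)z(w)$ over ordered pairs of equal or nonadjacent vertices in $N(v)$, so it is at most $0.1n\norm z$. The lemma then applies with $d=0.8n$, $\Delta=n$, and $\lambda=0.05n$. This recovers the constant $9/10$ of Dross \cite{Dross}, although the optimal constant is now known to be $3/4$ \cite{DP}.

\subsection{Future directions}
Our argument gives no description of the weights, and we have not extended it to the larger cliques and hypergraphs covered by \cite{JS,Tran}. It would be interesting to know whether an analogue of Claim~\ref{clm:three} gives equally short proofs there. We have also not addressed the hitting time conjecture of Mahabaduge and Simkin \cite[Conjecture 7.1]{MS}, for which the covering procedure of Section~\ref{sec:sharp} seems a natural starting point.

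\end{document}
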